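\documentclass[aps,pra,twocolumn,amsfonts,amssymb,amsmath]{revtex4}

\begin{document}

\title{Exact self-consistent dynamics of a quasi-$2$D dipolar Bose gas quenched to the roton instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the self-consistent Bogoliubov equations for a quasi-$2$D dipolar gas quenched to the vicinity of the roton instability, on either side of it. At high density $n$ they reduce to a one-parameter problem, whose solution is a Fredholm determinant. Depletion holds the roton gap open at a value of order $n^{-1/3}$. The excited fraction oscillates at twice this gap with an envelope $1/t$, in place of the $1/\sqrt{t}$ found for a static condensate, and with a universal amplitude and logarithmic phase drift. The momentum distribution develops a hole at the roton wave-vector, which gives density correlations an algebraic tail. Correlations do not freeze at the instability: their front moves at twice the slope of the critical dispersion, whatever the gap.
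\end{abstract}
\maketitle

\section{Introduction}

Experiments on strongly magnetic atoms have made the roton mode of a confined dipolar condensate \cite{odell,santos} accessible in the laboratory \cite{review}. Its population has been followed after an interaction quench \cite{chomaz}, and its softening has been measured by Bragg spectroscopy \cite{petter}. In other atomic gases, high resolution imaging has shown how correlations form and spread after a quench \cite{cheneau,hung}. Here we study these processes at the point where the roton gap closes.

Natu, Campanello and Das Sarma \cite{natu} showed that a quench can be used to measure the roton gap $\Delta_0$. For a static condensate they found that the excited fraction oscillates at frequency $2\Delta_0$, with an envelope $1/\sqrt{t}$. The amplitude diverges as $\Delta_0\to0$, so the depletion of the condensate must eventually be included. They did this numerically, at finite gap, using the self-consistent scheme of Yin and Radzihovsky \cite{yin}. Later work on roton entanglement \cite{tian} also relies on the linear Bogoliubov theory.

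Here we solve the self-consistent theory in the window around the instability where the feedback cannot be treated as small. The window is set by an energy $\Lambda\propto n^{-1/3}$, given in Eq.~(\ref{Lambda}), and it includes unstable quenches, $\Delta_0^2<0$. Our main result is that, for $n\to\infty$ followed by $\Lambda t\to\infty$,
\begin{multline}\label{main}
\frac{n_{\rm ex}(t)}{n}\simeq\frac{\Lambda^3}{\epsilon_{\rm r}^2\Delta_\infty}
+\sqrt{\frac14+\frac{\ln^2 2}{\pi^2}}\;\frac{\Delta_\infty}{\epsilon_{\rm r}^2\,t}\\
\times\cos\Big(2\Delta_\infty t+\frac{\ln2}{2\pi}\ln\Lambda t+\phi\Big).
\end{multline}
Here $\hbar=1$, $\epsilon_{\rm r}$ is the free-particle energy at the roton wave-vector $k_{\rm r}$, and $\Delta_\infty$ is the positive root of $\Delta_\infty^3-\Delta_0^2\Delta_\infty=\Lambda^3$. The numerical constants do not depend on the interactions or on the final gap.

A second question concerns the spreading of correlations. Ref.~\cite{natu} tracked a dip in the density-density correlation function, found that its velocity approaches $2\Delta_0/k_{\rm r}$, and concluded that correlations cease to spread at the instability. Cevolani \textit{et al.} \cite{cevolani} have since shown that the extrema of a correlation pattern generally move at a phase velocity, which differs from the velocity of its edge. We obtain the edge exactly, including the feedback, and find that it does not slow down.

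The equation to which our problem reduces also describes a deep quench of the one-dimensional large-$N$ scalar field. An ansatz of Sotiriadis and Cardy \cite{sc}, which they tested numerically, gives the same cubic equation for the gap. Such mode equations are integrable \cite{chood}, and Giachetti, Solfanelli and Defenu \cite{gsd} recently used this fact to obtain time-averaged properties. For a three-dimensional field with a large initial amplitude, Boyanovsky \textit{et al.} \cite{boyanovsky} found $1/t$ oscillations with logarithmic phases and non-universal coefficients, by numerical and multiple-scale methods. To our knowledge, the reduction of the dipolar problem, its closed-form solution, the relaxation law (\ref{main}) and the explicit final distribution are new.

In Sec.~II we set up the theory and derive its scaling limit. We present the results in Sec.~III and derive them in Sec.~IV. Section~V discusses experiments and the limits of the self-consistent approximation, and Sec.~VI concludes.

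\section{Theory}

We use the model of Ref.~\cite{natu}: a uniform gas of bosons of mass $m$ and areal density $n$, at zero temperature, with dipoles normal to the plane and a Gaussian axial profile of width $l_z$. The interaction is \cite{fischer}
\begin{equation}
V(k)=\frac{g+g_dF(kl_z/\sqrt2)}{\sqrt{2\pi}\,l_z},
\end{equation}
with $g>0$ and $F(x)=2-3\sqrt\pi\,x\,e^{x^2}{\rm erfc}(x)$. The gas starts in the Bogoliubov ground state for $g_d=0$, whose dispersion we call $E^i_k$. At $t=0$ the dipolar coupling is switched on.

\subsection{Time-dependent Bogoliubov ansatz}

With $\epsilon_k=k^2/2m$, the coherence factors obey
\begin{align}\label{bdg}
i\partial_tu_k&=\epsilon_ku_k+V(k)n_0(t)(u_k+v_k),\nonumber\\
-i\partial_tv_k&=\epsilon_kv_k+V(k)n_0(t)(u_k+v_k),\\
n_0(t)&=n-n_{\rm ex}(t),\quad n_{\rm ex}=\int\!\frac{d^2k}{(2\pi)^2}\,|v_k|^2 .\nonumber
\end{align}
Momentum integrals are cut off at any fixed value above $k_{\rm r}$. The cutoff drops out of our results. The static approximation sets $n_0=n$.

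The combination $f_k=u_k+v_k$ satisfies
\begin{equation}
\partial_t^2f_k+\Omega_k^2f_k=0,\quad \Omega_k^2=\epsilon_k[\epsilon_k+2V(k)n_0(t)],
\end{equation}
with $f_k(0)=(\epsilon_k/E^i_k)^{1/2}$ and $\partial_tf_k(0)=-i(\epsilon_kE_k^i)^{1/2}$. The momentum distribution and the connected density-density correlation function are
\begin{align}
n_k&=\tfrac14\big(|f_k|^2+|\partial_tf_k|^2/\epsilon_k^2-2\big),\nonumber\\
g^{(2)}(r,t)&=n_0\int\frac{k\,dk}{2\pi}J_0(kr)\big(|f_k|^2-1\big).
\end{align}

The function $e^{x^2}{\rm erfc}(x)$ is completely monotone, so $F''=-\frac{3\sqrt\pi}{2}[e^{x^2}{\rm erfc}(x)]'''>0$. Also $F(0)=2$ and $F(\infty)=-1$. As $g_d$ grows, the strictly convex function $\epsilon_k+2nV(k)$ therefore first touches zero at a single point $k_{\rm r}>0$. At this threshold the static dispersion $E^c_k$ vanishes only at $k=0$ and $k=k_{\rm r}$, and
\begin{equation}
E^c_k\simeq c_{\rm r}|k-k_{\rm r}|,\qquad c_{\rm r}>0 .
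\end{equation}
We measure the distance from threshold by the signed quantity $\Delta_0^2=\epsilon_{\rm r}[\epsilon_{\rm r}+2nV(k_{\rm r})]$.

\subsection{Scaling near the roton instability}

The small parameter is $\eta=2/nl_z^2$, as in Ref.~\cite{natu}. We let $\eta\to0$ at fixed $gn$ and $l_z$, and define
\begin{equation}\label{Lambda}
\Lambda=\epsilon_{\rm r}\Big(\frac{k_{\rm r}E^i_{k_{\rm r}}}{16\,nc_{\rm r}}\Big)^{1/3}\propto\eta^{1/3}.
\end{equation}
The scaled variables are $\tau=\Lambda t$, $x=\Lambda r/c_{\rm r}$, $q={\rm sgn}(k-k_{\rm r})E^c_k/\Lambda$ and $\alpha=\Delta_0^2/\Lambda^2$. A dot denotes $\partial_\tau$, and in error terms $\Lambda$ is measured in units of $\epsilon_{\rm r}$.

We will show that the dynamics reduces to
\begin{gather}
\ddot s_q+[q^2+W(\tau)]s_q=0,\quad s_q(0)=0,\quad\dot s_q(0)=1,\nonumber\\
W(\tau)=\alpha+\frac2\pi\int_{-\infty}^{\infty}s_q^2\,dq ,\label{scal}
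\end{gather}
where $W$ is the scaled square of the instantaneous gap. This system has a unique smooth solution for all $\tau$ (Sec.~IV\,A). For any real $\alpha$ and any $T$, uniformly in $0\le\tau\le T$,
\begin{align}
\frac{n_{\rm ex}}{n}&=\frac{\Lambda^2}{\epsilon_{\rm r}^2}\big[W(\tau)-\alpha+O(\Lambda\ln\Lambda)\big],\label{limn}\\
n_k&=\frac{\epsilon_{\rm r}E^i_{k_{\rm r}}}{4\Lambda^2}\big[s_q^2(\tau)+O(\Lambda\ln\Lambda)\big],\label{limk}\\
\frac{g^{(2)}}{n^2}&=\frac{4\Lambda^2}{\epsilon_{\rm r}^2}\sqrt{\frac{2}{\pi k_{\rm r}r}}
\Big[\Sigma(x,\tau)\cos\Big(k_{\rm r}r-\frac\pi4\Big)\nonumber\\
&\hspace{3.6cm}+O(\Lambda^{1/2})\Big].\label{limg}
\end{align}
The last two hold at fixed $q$ and fixed $x>0$ respectively, and
\begin{equation}
\Sigma(x,\tau)=\frac2\pi\int s_q^2(\tau)\cos qx\,dq .
\end{equation}

To derive these limits, put $Y=\epsilon_{\rm r}^2n_{\rm ex}/n\Lambda^2$, and suppose for the moment that $Y\le1+\max_{\tau\le T}(W-\alpha)$. We write $C$ for constants independent of $\eta$ and $k$. Since $2nV(k_{\rm r})=-\epsilon_{\rm r}$ at threshold, we have $\Omega_k^2=(E^c_k)^2+\Lambda^2Q_k$, with
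\begin{equation}
|Q_k|\le C\epsilon_k,\quad Q_k=\alpha+Y+O(|k-k_{\rm r}|+\Lambda^2).
\end{equation}

Outside a small fixed neighborhood of $k_{\rm r}$ we have $E^c_k\ge k/C$. The energy ${\cal E}_k=|\partial_tf_k|^2+(E_k^c)^2|f_k|^2$ then obeys $|\partial_t{\cal E}_k|\le C\Lambda^2{\cal E}_k$. It starts below $Ck^3$ and keeps a bound of this form for $t\le T/\Lambda$. Hence $n_k\le C/k$ and $|f_k|^2\le C$. These modes add $O(1)$ to $n_{\rm ex}$, which is $O(\Lambda)$ in $Y$.

Inside the neighborhood, $|q|\le C/\Lambda$ and $dk=(\Lambda/c_{\rm r})[1+O(\Lambda q)]\,dq$. We write $f_k=f_k(0)\tilde\gamma_q+\partial_tf_k(0)\tilde s_q/\Lambda$, where $\tilde\gamma_q$ and $\tilde s_q$ are the cosine-like and sine-like solutions with $Q_k$ in place of $W$. Their Volterra equations have the kernel $\sin[q(\tau-\tau')]/q$, which is bounded by $C/\langle q\rangle$, where $\langle q\rangle=1+|q|$. By Gr\"onwall's inequality, $\langle q\rangle s_q$, $\langle q\rangle\tilde s_q$, $\dot{\tilde s}_q$, $\tilde\gamma_q$ and $\dot{\tilde\gamma}_q/\langle q\rangle$ are all bounded, and
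\begin{equation}
|\tilde s_q-s_q|\le \frac{C}{\langle q\rangle^2}\int_0^\tau|Q_k-W|\,d\tau' .
\end{equation}
Because $f_k(0)$ is real and $\partial_tf_k(0)$ is imaginary, both $4n_k$ and $|f_k|^2$ equal $\epsilon_kE^i_k\tilde s_q^2/\Lambda^2+O(1)$. On integrating over $k$, the choice (\ref{Lambda}) produces the coefficient $2/\pi$ of Eq.~(\ref{scal}), and we obtain
\begin{equation}
|Y+\alpha-W|\le C\Lambda|\ln\Lambda|+C\!\int_0^\tau\!|Y+\alpha-W|\,d\tau'.
\end{equation}
A second use of Gr\"onwall's inequality gives Eq.~(\ref{limn}). For small $\Lambda$ this keeps $Y$ strictly below the assumed bound, which therefore holds up to $\tau=T$. Equation~(\ref{limk}) follows as well.

For Eq.~(\ref{limg}) we insert the large-argument form of $J_0$, with $kr=k_{\rm r}r+qx+O(\Lambda q^2)$. The term odd in $q$ drops out. The phase error contributes $\int\min(1,\Lambda q^2)\langle q\rangle^{-2}dq=O(\Lambda^{1/2})$. The bounded parts of $|f_k|^2$ contribute $O(\Lambda)$ to the bracket, since $|J_0(kr)|\le(kr)^{-1/2}$.

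\section{Results}

All the results of this section hold for every real $\alpha$. Let $M=\Delta_\infty/\Lambda$ be the unique positive root of
\begin{equation}\label{cubic}
M^3-\alpha M=1 .
\end{equation}
For ${\rm Im}\,\omega>0$ define, with principal square roots,
\begin{equation}\label{h}
h(\omega)=\sqrt{1+\frac{1}{M\kappa(\kappa+M)}},\quad\kappa=\sqrt{M^2-\omega^2},
\end{equation}
and let $\rho(\omega)={\rm Re}\,h(\omega+i0)$ on the real axis. The solution of Eq.~(\ref{scal}) is
\begin{equation}\label{det}
W(\tau)=M^2+2\,\partial_\tau^2\ln\det(1+{\cal F}_\tau),
\end{equation}
where ${\cal F}_\tau$ acts on $L^2(0,\tau)$ with kernel $\frac2\pi\int_0^\infty[\rho(\omega)-1]\sin\omega y\,\sin\omega y'\,d\omega$.

At long times,
\begin{gather}
W=M^2+\frac{4|\lambda|M}{\tau}\cos(2M\tau+2\nu\ln\tau+\phi)+O(\tau^{-3/2}),\nonumber\\
\lambda=\frac18+i\nu,\qquad\nu=\frac{\ln2}{4\pi}.\label{asym}
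\end{gather}
The phase $\phi$ is given in Eq.~(\ref{phase}). Together with Eq.~(\ref{limn}), this is Eq.~(\ref{main}).

Physically, depletion weakens the attraction at $k_{\rm r}$ and pushes the gap up. The final gap is $\Lambda$ for a quench exactly to threshold. It approaches $\Delta_0$ far on the stable side and $\Lambda^3/|\Delta_0^2|$ far on the unstable side, and it never vanishes. The measured frequency still determines the bare gap, through $\Delta_0^2=\Delta_\infty^2-\Lambda^3/\Delta_\infty$.

The $1/\sqrt t$ envelope of the static theory does not survive for any $\alpha$. For $\alpha\gg1$ that envelope is $(\pi M^3\tau)^{-1/2}$, and equating it to the one in Eq.~(\ref{asym}) suggests a crossover at $\tau\sim M^5$.

We next consider the momentum distribution. A mode with $q\ne0$ ends up oscillating freely at frequency $\sqrt{q^2+M^2}$, with time average
\begin{equation}\label{dist}
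\overline{s_q^2}=\frac{1}{2\sqrt{q^2+M^2}\;{\rm Re}\sqrt{q^2+\alpha+i/|q|}} .
\end{equation}
The static theory gives the Lorentzian $1/2(q^2+\alpha)$, and the ansatz of Ref.~\cite{sc} gives $1/2(q^2+M^2)$. Both peak at the roton. The exact distribution instead \textit{vanishes} there, as $|q|^{1/2}/\sqrt2M$, so the roton peak splits in two. The mode at $k_{\rm r}$ itself empties as
\begin{equation}\label{zero}
s_0^2\simeq{\rm const}\times\tau^{-1/4}\cos^2(M\tau+\nu\ln\tau+\phi_0),
\end{equation}
with a constant phase $\phi_0$. The reason is that the oscillating gap is in parametric resonance with this mode, and its phase is such that it removes rotons.

Finally, the envelope of the density-density correlation function has a sharp edge:
\begin{equation}\label{cone}
\Sigma(x,\tau)=\begin{cases}0,&x\ge2\tau,\\ 2\tau-x+O\big((2\tau-x)^2\big),&x\to2\tau^-.\end{cases}
\end{equation}
Roton correlations therefore reach a distance $r$ at time $r/2c_{\rm r}$. Neither the position nor the slope of the front depends on the gap. Faster excitations produce only precursors contained in the error term of Eq.~(\ref{limg}).

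The front is also present for a static condensate, where $W=\alpha$ and
\begin{equation}\label{static}
\partial_\tau\Sigma=2J_0\big(\sqrt{\alpha(4\tau^2-x^2)}\big),\qquad x<2\tau .
\end{equation}
This is the horizon of a free massive field \cite{sc}. Well inside it, $\Sigma$ oscillates at frequency $2\Delta_0$. Multiplied by the carrier in Eq.~(\ref{limg}), the oscillation forms crests that move at $2\Delta_0/k_{\rm r}$. This is the velocity found in Ref.~\cite{natu}, and it is a phase velocity in the sense of Ref.~\cite{cevolani}. At threshold the crests stand still, while the envelope $\Sigma=2\tau-x$ keeps advancing.

Behind the front, the self-consistent envelope tends to a limit $\Sigma_\infty(x)$, with
\begin{equation}\label{tail}
\Sigma_\infty(x)\simeq-\frac{1}{\sqrt\pi\,M\,x^{3/2}},\qquad x\to\infty .
\end{equation}
The correlations thus fall off as $\cos(k_{\rm r}r-\pi/4)/r^2$, although the final spectrum has a roton gap. The corresponding static envelope decays exponentially.

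\section{Solution of the self-consistent equations}

\subsection{Light cone and existence for all times}

Let $G(\tau,y)$ solve $(\partial_\tau^2-\partial_y^2+W)G=0$ in $|y|\le\tau$, with $G(\tau,\pm\tau)=1$. It is even in $y$. Two integrations by parts show that $s_q=\frac12\int_{-\tau}^\tau G\,e^{iqy}dy$. Setting $G=0$ outside the cone, the convolution theorem gives
\begin{align}\label{conv}
\Sigma(x,\tau)&=\int G(\tau,y)\,G(\tau,x-y)\,dy,\nonumber\\
W(\tau)&=\alpha+\int G^2(\tau,y)\,dy .
\end{align}
The first line implies Eq.~(\ref{cone}), because $G$ equals one at the edges of its support.

In the coordinates $y_\pm=(\tau\pm y)/2$, the wave equation reads $G=1-\int_0^{y_+}\!\int_0^{y_-}WG$. With Eq.~(\ref{conv}) this is a Volterra system. Iteration gives a unique solution for as long as $W$ stays bounded, and repeated differentiation shows that it is smooth.

To bound $W$, note that $\partial_\tau G+\partial_yG=0$ at $y=\tau$. The $\tau$ derivative of $\int_0^\tau[(\partial_\tau G)^2+(\partial_yG)^2+WG^2]dy$ is therefore $W+\dot W(W-\alpha)/2$. Integrating,
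\begin{equation}
\int_0^\tau\![(\partial_\tau G)^2+(\partial_yG)^2]dy+\frac{W^2-\alpha^2}{4}=\int_0^\tau\! W d\tau' .
\end{equation}
Hence $W^2\le\alpha^2+4\int_0^\tau|W|d\tau'$, which gives
\begin{equation}\label{apriori}
\alpha\le W(\tau)\le|\alpha|+2\tau .
\end{equation}
The solution exists for all times.

\subsection{Closed form}

We use the standard generating function for systems of this type \cite{chood,gsd}. For ${\rm Re}\,\kappa>0$, let
\begin{equation}\label{R}
R=1+\frac1\pi\int\!\frac{s_q^2\,dq}{q^2+\kappa^2}=1+\frac1{2\kappa}\int_0^{2\tau}\!\Sigma\,e^{-\kappa x}dx .
\end{equation}
The mode equation implies
\begin{equation}
\partial_\tau^2s_q^2+4(q^2+W)s_q^2-2\int_0^\tau\dot Ws_q^2\,d\tau'=2 .
\end{equation}
We divide by $\pi(q^2+\kappa^2)$ and integrate over $q$. All the integrals converge absolutely. The self-consistency condition then gives
\begin{equation}
\ddot R+4(W-\kappa^2)R-2\int_0^\tau\dot WR\,d\tau'=\frac2\kappa+4(\alpha-\kappa^2).
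\end{equation}
Differentiating and multiplying by $R$ yields a conserved quantity. Its value follows from $R=1$, $\dot R=0$ and $\ddot R=2/\kappa$ at $\tau=0$:
\begin{equation}\label{cons}
\tfrac12R\ddot R-\tfrac14\dot R^2+(W-\kappa^2)R^2=\alpha-\kappa^2+\frac1\kappa\equiv-\mu^2 .
\end{equation}
By Eqs.~(\ref{cubic}) and (\ref{h}), $\mu=-i\omega h(\omega)$, and $\mu>0$ for $\kappa>M$.

For such $\kappa$, Eq.~(\ref{cons}) says that
\begin{equation}
\psi_\pm=\sqrt R\,\exp\Big(\pm\mu\int_0^\tau\frac{d\tau'}{R}\Big)
\end{equation}
solve $H\psi=\omega^2\psi$, where $H=-\partial_\tau^2+M^2-W$. From the initial values,
\begin{equation}\label{psi}
\psi_\mp=\gamma\pm i\omega h\,s,\qquad\psi_+\psi_-=R .
\end{equation}
Here $\gamma$ and $s$ are the cosine-like and sine-like solutions, which are entire in $\omega^2$. In particular $s=s_q$ when $\omega^2=q^2+M^2$.

Equation~(\ref{psi}) extends analytically to ${\rm Im}\,\omega>0$. Indeed, ${\rm Re}\,\kappa\ge0$ in the closed upper half plane, so for $\kappa\ne0$ the product $\kappa(\kappa+M)$ is never negative real. Thus $h$ is analytic, with ${\rm Re}\,h>0$. The weight $\rho$ is even and positive, and $\rho-1=O(\omega^{-2})$.

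We now regard $H$ as a Schr\"odinger operator on $\tau>0$ with a Dirichlet condition. Equation~(\ref{apriori}) gives $1\le R\le1+(|\alpha|+\tau)/\kappa^2$ for $\kappa>M$, and hence $\psi_-^2\le C(1+\tau)^{1-2\mu\kappa^2}$. For large $\kappa$, then, $\psi_-$ is square integrable, whereas $\psi_+\ge1$ is not. So $H$ is in the limit-point case. It is also non-negative, since it has a positive solution for every $\omega^2<0$.

The Weyl function of $H$ is therefore $\dot\psi_-(0)=i\omega h(\omega)$, and its spectral measure is $\frac2\pi\omega^2\rho(\omega)d\omega$ on $\omega>0$. The Gel'fand--Levitan theorem \cite{gl}, in determinant form \cite{dyson}, states that the potential with this measure is $-2\partial_\tau^2\ln\det(1+{\cal F}_\tau)$. This proves Eq.~(\ref{det}).

\subsection{Excited fraction at long times}

The relaxation is governed by the singularity of $\rho$ at $\omega=M$, which combines a power law with a jump. For orthogonal polynomials, such Fisher--Hartwig singularities are known to produce $1/n$ oscillations of the recurrence coefficients \cite{fms,dik}, and our formula is the continuum counterpart of that result. We derive it from an integral equation of Marchenko type. Since the potential is long ranged, we obtain this equation directly.

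Define
\begin{equation}
D(\omega)=\exp\Big[-\frac{1}{2\pi i}\int_{-\infty}^\infty\frac{\ln\rho(p)}{p-\omega}\,dp\Big].
\end{equation}
It is analytic and nonzero in the upper half plane, tends to one at infinity, and obeys $|D|^2=1/\rho$ on the real axis.

Near $\omega=M$ we have $h=(M^2\kappa)^{-1/2}[1+O(\kappa)]$. Thus $\rho\propto|\omega-M|^{-1/4}$, with a coefficient that is smaller on the right than on the left by a factor $\sqrt2$. The function $|(\omega+i0-M)^\lambda|^{-2}$ has the same two features, with $\lambda$ as in Eq.~(\ref{asym}). The logarithm of their ratio is H\"older continuous with exponent $1/2$. Cauchy integrals preserve this property (the Plemelj--Privalov theorem), so
\begin{equation}\label{Dloc}
D=d\,(\omega-M)^\lambda\big[1+O(|\omega-M|^{1/2})\big]
\end{equation}
for a constant $d\neq0$.

At fixed $\tau>0$, introduce
\begin{equation}
N(\omega)=D\psi_-e^{-i\omega\tau},\qquad\tilde N(\omega)=-2i\omega s\,e^{i\omega\tau}/D .
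\end{equation}
Both are analytic in the upper half plane and are $O(|\omega\mp M|^{-1/8})$ at $\pm M$. Also $N(-\omega^*)=N(\omega)^*$.

As $|\omega|\to\infty$ in the closed half plane, the usual Volterra estimates give $\psi_+e^{i\omega\tau}\to1$ and $\tilde N=1-e^{2i\omega\tau}+o(1)$. The second form of Eq.~(\ref{R}) gives $R\to1$. Since $\psi_-=R/\psi_+$, it follows that $N\to1$.

On the real axis, Eq.~(\ref{psi}) gives $\psi_-(\omega)-\psi_-(-\omega)=2i\omega\rho s$. Equivalently,
\begin{equation}\label{jump}
N(-\omega)-\tilde N(\omega)=S(\omega)e^{2i\omega\tau}N(\omega),
\end{equation}
where $S=D^*/D=1/\rho D^2$. Cauchy's formula and Jordan's lemma turn this into
\begin{equation}\label{march}
\begin{Bmatrix}N(\omega)\\ \tilde N(\omega)\end{Bmatrix}
=1-\frac{1}{2\pi i}\int\frac{S(p)e^{2ip\tau}N(p)}{p\pm\omega}\,dp ,
\end{equation}
with the upper sign for $N$.

We next deform the contour upwards. For $|p|<M$ we have $\rho=h$. For $|p|>M$, $\rho$ is the mean of $h$ and the same expression with $\kappa\to-\kappa$. On each of the three intervals, $\rho$ is analytic and nonzero, including at infinity. At an endpoint it is $|p\mp M|^{-1/4}$ times a nonvanishing analytic function of $|p\mp M|^{1/2}$. We can therefore fix a small $\delta$ and a large $L$, independent of $\tau$, and move the contour onto two pieces.

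The first piece, $\Gamma_0$, is the segment from $-L+i\delta$ to $L+i\delta$, together with the vertical rays above its ends. The second consists of the vertical cuts from $\pm M$ to $\pm M+i\delta$. The continuation of $S$ is bounded on both pieces.

By Eq.~(\ref{Dloc}), $S\simeq(d^*/d)|p-M|^{-2i\nu}$ on the real axis just to the right of $M$. Just to the left it has an extra factor $e^{-i\pi/4}$. Continuing both forms to $p=M+iy$, the jump of $S$ across the cut, right minus left, is
\begin{equation}\label{J}
{\cal J}(y)=\frac{d^*}{d}\,y^{-2i\nu}\big(e^{\pi\nu}-e^{-\pi\nu-i\pi/4}\big)+O(y^{1/2}).
\end{equation}
If we set ${\cal J}=0$ for $y>\delta$, this estimate holds for all $y>0$. The jump at $-M+iy$ is $-{\cal J}^*$.

To recover $W$, note that Eq.~(\ref{psi}) gives $N\tilde N=(R-\psi_-^2)/h$. As $\omega\to i\infty$, this equals $1+(M^2-W)/2\omega^2+o(\omega^{-2})$, where we used $\alpha+1/M=M^2$. Expanding Eq.~(\ref{march}) on the deformed contour and comparing,
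\begin{equation}\label{WI}
M^2-W=4I_1-2I_0^2,\quad I_j=\int\frac{dp}{2\pi i}\,p^jSe^{2ip\tau}N .
\end{equation}

It remains to find $N$ on the cuts. Put $\xi=2\tau y$ and $\varphi(\xi)=N(M+iy)$, and let $\|\cdot\|$ be the norm of $L^2(e^{-\xi}d\xi)$ on $\xi>0$. Then $\|\varphi\|$ is finite for each $\tau$. Define
\begin{gather}
({\cal K}f)(\xi)=\frac1\pi\int_0^\infty\frac{\zeta^{2i\nu}e^{-\zeta}f(\zeta)}{\xi+\zeta}\,d\zeta,\nonumber\\
\beta=-\frac{d^*}{d}\,e^{-i\pi/8}\sin(\pi\lambda^*)\,e^{2iM\tau}(2\tau)^{2i\nu}.
\end{gather}
Hilbert's inequality, which bounds the kernel $1/(\xi+\zeta)$ on $L^2(0,\infty)$ by $\pi$, gives $\|{\cal K}\|\le1$. Moreover,
\begin{equation}
|\beta|=|\sin\pi\lambda|=2^{-5/4}<1 .
\end{equation}
In this notation, the leading term of ${\cal J}e^{2iM\tau}$ is $-2i\beta\xi^{-2i\nu}$.

Let $N_0$ be the supremum of $|N|$ on $\Gamma_0$. Evaluating Eq.~(\ref{march}) on $\Gamma_0$ gives $N_0\le1+C\|\varphi\|/\tau+Ce^{-2\delta\tau}N_0$. Hence $N_0\le2+C\|\varphi\|/\tau$ at large $\tau$.

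Now evaluate Eq.~(\ref{march}) at $\omega=M+iy$. The piece $\Gamma_0$ contributes $O(e^{-2\delta\tau}N_0)$. The cut at $M$ has denominators of size at least $2M$ and contributes $O(\|\varphi\|/\tau)$. The cut at $-M$ contributes $\beta^*{\cal K}\varphi^*$, plus a term from the remainder in Eq.~(\ref{J}). By Hilbert's inequality, that term has norm $O(\tau^{-1/2}\|\varphi\|)$. Therefore
\begin{equation}
\|\varphi-1-\beta^*{\cal K}\varphi^*\|\le C\tau^{-1/2}(1+\|\varphi\|).
\end{equation}
Since $|\beta|<1$, the norm $\|\varphi\|$ stays bounded, and $\|\varphi-\varphi_0\|=O(\tau^{-1/2})$. Here $\varphi_0$ is the unique solution of
\begin{equation}\label{model}
\varphi_0=1+\beta^*{\cal K}\varphi_0^* .
\end{equation}
Inserting this in Eq.~(\ref{WI}), we find $I_0=O(1/\tau)$ and
\begin{equation}\label{Wphi}
W-M^2=-\frac{4M}{\pi\tau}{\rm Im}\Big[\beta\!\int_0^\infty\!\xi^{-2i\nu}e^{-\xi}\varphi_0\,d\xi\Big]+O(\tau^{-3/2}).
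\end{equation}

Equation~(\ref{model}) is solved by Kummer's function $U$. Let $\Phi_{a,b}(\xi)=\xi^aU(a,1+a-b,\xi)$, which behaves as $1-ab/\xi$ at large $\xi$. Its Stieltjes representation \cite{dlmf} is
\begin{align}
\Phi_{a,b}(\xi)&=\xi\int_0^\infty\frac{\zeta^{a+b-2}e^{-\zeta}\,\Phi_{1-a,1-b}(\zeta)}{\Gamma(a)\Gamma(b)\,(\zeta+\xi)}\,d\zeta\nonumber\\
&=1-\int_0^\infty\frac{\zeta^{a+b-1}e^{-\zeta}\,\Phi_{1-a,1-b}(\zeta)}{\Gamma(a)\Gamma(b)\,(\zeta+\xi)}\,d\zeta .
\end{align}
The first line holds for ${\rm Re}\,a,{\rm Re}\,b>0$. The second follows from it, and extends by analytic continuation to ${\rm Re}\,a,{\rm Re}\,b>-1$. Take
\begin{equation}
A=\Phi_{-\lambda^*,\lambda},\quad B=\frac{\Gamma(1+\lambda)\Gamma(1-\lambda^*)}{\pi\xi}\,\Phi_{1+\lambda,1-\lambda^*}.
\end{equation}
Both are $O(\xi^{-1/8})$ at the origin, so their norms are finite. The first line gives $B={\cal K}A^*$. The second, with the reflection formula for $\Gamma$, gives $A=1+|\sin\pi\lambda|^2{\cal K}B^*$. Hence $\varphi_0=A+\beta^*B$.

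The $1/\xi$ terms of these two identities evaluate the bracket in Eq.~(\ref{Wphi}) as
\begin{equation}
\beta\,\Gamma(1+\lambda^*)\Gamma(1-\lambda)+\pi|\lambda|^2 .
\end{equation}
The second term is real and drops out. The first has modulus $\pi|\lambda|$, again by the reflection formula. This proves Eq.~(\ref{asym}), with
\begin{equation}\label{phase}
\phi=2\arg\Gamma(1-\lambda)-\arg\lambda-2\arg d+2\nu\ln2-\frac{5\pi}{8}.
\end{equation}

\subsection{Momentum distribution and stationary correlations}

For real $\omega=\sqrt{q^2+M^2}$ with $q\ne0$, the denominators in the equation for $N$ stay away from zero on the deformed contour. Thus $N=1+O(1/\tau)$, locally uniformly in $q$. Equation~(\ref{jump}) then gives
\begin{equation}
s_q=\frac{\sin(\omega\tau-\arg D)}{\omega\sqrt\rho}+O(1/\tau).
\end{equation}
For $q>0$ we have $\kappa=-iq$ and $\omega h=\sqrt{q^2+\alpha+i/q}$. The time average $1/2\omega^2\rho$ is therefore Eq.~(\ref{dist}).

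This average can also be written as $q\,{\rm Im}\,h$, with $h$ evaluated at $\kappa=-iq$. As a function of $q$, $h$ is analytic in the upper half plane and behaves as $1-1/2Mq^2$ at infinity. Closing the contour gives $\frac2\pi\int\overline{s_q^2}\,dq=1/M$, which is also the limit of $W-\alpha$. So no weight escapes to $q=0$ or to infinity.

By the Riemann--Lebesgue lemma, $\Sigma$ then converges to $\Sigma_\infty=\frac2\pi\int\overline{s_q^2}\cos qx\,dq$. The only singularity of the integrand is the term $|q|^{1/2}/\sqrt2M$ and its corrections at the origin. The Fourier transform of $|q|^{1/2}$ is $-\sqrt{\pi/2}\,x^{-3/2}$, which gives Eq.~(\ref{tail}).

For $q=0$, write $s_0-i\dot s_0/M=Ze^{i\theta}$, with $\theta=M\tau+\nu\ln\tau+\phi/2$. Equation~(\ref{asym}) gives
\begin{equation}
\tau\dot Z=-i\nu Z+i|\lambda|Z^*+\dots
\end{equation}
The omitted terms are linear in $Z$ and $Z^*$. Their coefficients either oscillate as $e^{\pm2i\theta}$ or $e^{-4i\theta}$, or are $O(\tau^{-1/2})$. A linear change of variables within $O(1/\tau)$ of the identity removes the oscillating terms, and leaves a correction to $\dot Z$ with integrable coefficients. By Levinson's theorem \cite{eastham}, such a correction does not change the leading behavior. There are thus two solutions, with $Z\propto\tau^{\pm\sqrt{|\lambda|^2-\nu^2}}=\tau^{\pm1/8}$.

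To choose between them we use the theorem of Gilbert and Pearson \cite{gp}. It states that where the Weyl function diverges, the Dirichlet solution is subordinate: its norm on $(0,\tau)$ becomes negligible compared with that of any independent solution. Our Weyl function diverges at $\omega=M$, so $s_0$ is the decaying solution. This is Eq.~(\ref{zero}).

\section{Discussion}

We now turn to what these results imply for experiments. The gas should be uniform enough that $\Delta_0^2$ varies by much less than $\Lambda^2$, and the quench should be fast. The front (\ref{cone}) is the most robust prediction. It follows from the linear dispersion at threshold, appears with or without feedback, and is already present at early times when the depletion is small. To see it, one should track the envelope of $g^{(2)}$ at wave-vector $k_{\rm r}$, because a single dip follows the crests.

In the window studied here, depletion always raises the oscillation frequency. Ref.~\cite{natu} describes the frequency as decreasing with $\eta$ in numerical data at finite $\eta$ and finite gap. We have not tried to reproduce those data.

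The long-time laws have two limitations. First, we take $\eta\to0$ before $\tau\to\infty$. Equation~(\ref{main}) therefore holds on any fixed late interval of $\Lambda t$ once the density is high enough, but we have not determined how long it persists at a given density.

Second, our results are exact for the self-consistent equations (\ref{bdg}), which approximate the many-body dynamics. These equations omit the cubic vertex that couples three rotons whose momenta form an equilateral triangle. Power counting suggests that this vertex is not negligible in a single-component gas when the gap is of order $\Lambda$. For that system, the long-time laws should be read as the solution of the standard approximation, against which a fuller theory can be compared.

A more favorable setting is the spin roton of a binary dipolar condensate \cite{wilson,lee}. For a balanced mixture of antiparallel dipoles, exchange symmetry forbids the vertex with three spin rotons. Brazovskii's phase-space argument \cite{brazovskii} then indicates that a Hartree shift of the gap is the leading nonlinear effect. If this shift is positive, we expect Eq.~(\ref{scal}) to hold with a different prefactor in $\Lambda$, which would leave all the exponents and the constant $|\lambda|$ unchanged. We have not proved this for the many-body problem.

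\section{Summary and Conclusions}

We have solved the self-consistent Bogoliubov dynamics of a dense quasi-$2$D dipolar gas quenched to either side of the roton instability. The divergences of the static theory are cut off at the energy $\Lambda\propto n^{-1/3}$, and the excited fraction is given at all scaled times by a Fredholm determinant. Its oscillations measure a renormalized gap and decay as $1/t$, with a universal amplitude and phase drift. They also empty the roton mode, leaving a split momentum peak and algebraic density correlations. Throughout, the correlation front moves at the finite velocity $2c_{\rm r}$. It would be interesting to test these predictions in a uniform dipolar mixture, and to learn how three-roton processes modify them in a single-component gas.

\begin{thebibliography}{99}
\bibitem{odell} D. H. J. O'Dell, S. Giovanazzi, and G. Kurizki, Phys. Rev. Lett. \textbf{90}, 110402 (2003).
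\bibitem{santos} L. Santos, G. V. Shlyapnikov, and M. Lewenstein, Phys. Rev. Lett. \textbf{90}, 250403 (2003).
\bibitem{review} L. Chomaz \textit{et al.}, Rep. Prog. Phys. \textbf{86}, 026401 (2023).
\bibitem{chomaz} L. Chomaz \textit{et al.}, Nat. Phys. \textbf{14}, 442 (2018).
\bibitem{petter} D. Petter \textit{et al.}, Phys. Rev. Lett. \textbf{122}, 183401 (2019).
\bibitem{cheneau} M. Cheneau \textit{et al.}, Nature \textbf{481}, 484 (2012).
\bibitem{hung} C.-L. Hung, V. Gurarie, and C. Chin, Science \textbf{341}, 1213 (2013).
\bibitem{natu} S. S. Natu, L. Campanello, and S. Das Sarma, Phys. Rev. A \textbf{90}, 043617 (2014); arXiv:1401.0735.
\bibitem{yin} X. Yin and L. Radzihovsky, Phys. Rev. A \textbf{88}, 063611 (2013).
\bibitem{tian} Z. Tian, S.-Y. Ch\"a, and U. R. Fischer, Phys. Rev. A \textbf{97}, 063611 (2018).
\bibitem{cevolani} L. Cevolani, J. Despres, G. Carleo, L. Tagliacozzo, and L. Sanchez-Palencia, Phys. Rev. B \textbf{98}, 024302 (2018).
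\bibitem{sc} S. Sotiriadis and J. Cardy, Phys. Rev. B \textbf{81}, 134305 (2010).
\bibitem{chood} D. V. Choodnovsky and G. V. Choodnovsky, Lett. Nuovo Cimento \textbf{22}, 47 (1978).
\bibitem{gsd} G. Giachetti, A. Solfanelli, and N. Defenu, arXiv:2511.08687.
\bibitem{boyanovsky} D. Boyanovsky, C. Destri, H. J. de Vega, R. Holman, and J. Salgado, Phys. Rev. D \textbf{57}, 7388 (1998).
\bibitem{fischer} U. R. Fischer, Phys. Rev. A \textbf{73}, 031602(R) (2006).
\bibitem{gl} I. M. Gel'fand and B. M. Levitan, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{15}, 309 (1951).
\bibitem{dyson} F. J. Dyson, Commun. Math. Phys. \textbf{47}, 171 (1976).
\bibitem{fms} A. Foulqui\'e Moreno, A. Mart\'{\i}nez-Finkelshtein, and V. L. Sousa, J. Approx. Theory \textbf{162}, 807 (2010); arXiv:0905.2753.
\bibitem{dik} P. Deift, A. Its, and I. Krasovsky, Ann. of Math. \textbf{174}, 1243 (2011).
\bibitem{dlmf} \textit{NIST Digital Library of Mathematical Functions}, Sec.~13.4(i).
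\bibitem{eastham} M. S. P. Eastham, \textit{The Asymptotic Solution of Linear Differential Systems} (Clarendon, Oxford, 1989), Chap.~1.
\bibitem{gp} D. J. Gilbert and D. B. Pearson, J. Math. Anal. Appl. \textbf{128}, 30 (1987).
\bibitem{wilson} R. M. Wilson, C. Ticknor, J. L. Bohn, and E. Timmermans, Phys. Rev. A \textbf{86}, 033606 (2012).
\bibitem{lee} A.-C. Lee, D. Baillie, and P. B. Blakie, arXiv:2206.08551.
\bibitem{brazovskii} S. A. Brazovskii, Sov. Phys. JETP \textbf{41}, 85 (1975).
\end{thebibliography}

\end{document}
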